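\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{prob}[prop]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\dbar}{\bar\partial}
\newcommand{\pt}{\mathrm{pt}}

\title{Blowing down $p$-K\"ahler manifolds along a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a compact complex fourfold that becomes projective after
blowing up one smooth rational curve, and yet contains a smooth surface
homologous to zero. Using further examples in all dimensions, we determine
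the triples $(n,p,d)$ for which the $p$-K\"ahler property descends along
modifications of $n$-folds with center of dimension at most $d$.
\end{abstract}

\maketitle

\section{Introduction}

We solve the descent problem for $p$-K\"ahler structures under modifications
with small center: except in the balanced case, such a structure can be lost
by blowing down a single rational curve.

A real $(p,p)$-form is \emph{transverse} if it restricts to a positive volume
form on every complex $p$-plane. Following Alessandrini and Andreatta
\cite{AA}, a complex manifold of dimension $n$ is \emph{$p$-K\"ahler} if it
carries a closed transverse $(p,p)$-form. For $p=1$ these are the K\"ahler
manifolds, and for $p=n-1$ they are the balanced manifolds of Michelsohn
\cite{Mi}. On a $p$-K\"ahler manifold no nonzero compact effective $p$-cycle
is homologous to zero. (Homology has rational coefficients throughout.)

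Let $\pi:\tilde X\to X$ be a modification of compact complex manifolds, and
let $Z\subset X$ be its center, the set over which $\pi$ is not an isomorphism.
Alessandrini and Bassanelli \cite{AB1,AB2} showed that $X$ is balanced exactly
when $\tilde X$ is. Recently Fu and Xia \cite{FX} proved that resolutions of
singular balanced spaces are balanced as well. For every $p$, blowing up a
point preserves the $p$-K\"ahler property; see \cite{Al1}, where modifications
of $p$-K\"ahler manifolds are studied systematically. On the other hand $X$
need not be K\"ahler when $\tilde X$ is, by the examples of Hironaka
\cite{Hi,Ba} and their higher dimensional relatives in \cite{An}.

In these examples the obstruction is a cycle with a component inside $Z$.
This cannot happen for $p$-cycles when $p>\dim Z$. In the parallel situation
of a $1$-convex manifold the dimension bound is indeed sufficient: such a
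manifold is $p$-K\"ahler for every $p$ larger than the dimension of its
exceptional set \cite{ABL,Al2}. So one asks: \emph{if $\tilde X$ is
$p$-K\"ahler and $p>\dim Z$, must $X$ be $p$-K\"ahler?} To our knowledge this
has remained undecided, even for projective $\tilde X$. We answer it using
centers of the simplest kind.

\begin{defi}
A smooth rational curve $C$ in an $n$-fold $X$, $n\ge3$, is \emph{standard} if
its normal bundle is $\cO(-1)^{\oplus(n-1)}$. The blow-up $\tilde X$ along $C$
has exceptional divisor $E=\PP^1\times\PP^{n-2}$. The \emph{flip} of $X$ along
$C$ is the manifold $X^+$ obtained by contracting $E$ onto $\PP^{n-2}$.
\end{defi}

\begin{theo}\label{A}
There is a compact complex fourfold $X$ with a standard curve $C$ such that
\begin{enumerate}
\item the blow-up of $X$ along $C$ is projective;
\item $X$ contains a smooth rational surface $S\supset C$ that is homologous
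to zero.
\end{enumerate}
\end{theo}

Recall that a hermitian metric $\omega$ on a fourfold is astheno-K\"ahler if
$\partial\dbar\omega^2=0$.

\begin{coro}\label{ast}
The fourfold $X$ is quasi-projective outside $C$, but it has no
$\partial\dbar$-closed transverse $(2,2)$-form. In particular it is neither
$2$-K\"ahler nor astheno-K\"ahler.
\end{coro}

Descent fails in every dimension, and in every degree below the balanced one.
The case $p=1$ of the next theorem is Hironaka's construction.

\begin{theo}\label{B}
For $1\le p\le n-2$ there is a Moishezon $n$-fold that is not $p$-K\"ahler,
although its blow-up along a certain smooth rational curve is $p$-K\"ahler.
\end{theo}

\begin{coro}\label{class}
Let $1\le p\le n-1$ and $d\ge0$. The $p$-K\"ahler property descends along all
modifications of compact complex $n$-folds with center of dimension at most
$d$ if and only if $d=0$ or $p=n-1$.
\end{coro}

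For a standard curve, one inequality between periods restores descent.

\begin{theo}\label{C}
Let $\tilde X$ be the blow-up of a compact $n$-fold $X$ along a standard
curve, and let $\tilde\Omega$ be a $p$-K\"ahler form on $\tilde X$, where
$2\le p\le n-2$. For linear subspaces $\PP^{p-1},\PP^p\subset\PP^{n-2}$ put
\[
a=\int_{\{\pt\}\times\PP^p}\tilde\Omega,\qquad
b=\int_{\PP^1\times\PP^{p-1}}\tilde\Omega .
\]
If $a\le b$, then $X$ is $p$-K\"ahler. If $a\ge b$, then the flip $X^+$ is
$p$-K\"ahler. Thus at least one of $X$ and $X^+$ is $p$-K\"ahler.
\end{theo}

Here is how the proofs go. For Theorem \ref{A} we start from the moduli space
of seven points on a line. Two cross-ratios show that four disjoint planes in
it are together homologous to four other planes. After dividing by a group of
order four we have two homologous planes meeting in a point. We replace one
of them by a standard curve. This kills its class, and hence the class of the
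other. The non-projective models of this moduli space obtained by such flips
were studied by Nekrasov and Panina \cite{NP}.

For Theorem \ref{B} we multiply a manifold of Hironaka's type by $\PP^{p-1}$
and blow up a curve. Near the exceptional set we write down a positive closed
form whose direct image has negative degree. The sign allows us to glue it
to a global form.

For Theorem \ref{C} we first change $\tilde\Omega$ to an explicit model near
$E$, and then smooth the model on $X$ or on $X^+$. The first step cuts off a
potential slowly and absorbs the error by a closed form whose negative part
is small. Fu, Li and Yau \cite[\S2]{FLY} used a gluing of this kind for closed
$(2,2)$-forms near a standard curve in a threefold.

It is instructive to see why the argument by currents, which works for
balanced metrics, breaks down. By \cite{AA}, a compact manifold fails to be
$p$-K\"ahler exactly when it carries a nonzero positive current of bidimension
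$(p,p)$ that is a component of a boundary. One would like to lift this current
to $\tilde X$. But the class of a $p$-dimensional subvariety containing $Z$
need not lift to an effective class, however small $Z$ is. In Theorem \ref{A}
the lift of $[S]$ is
\[
[\tilde S]+[\PP^1\times\PP^1]-[\{\pt\}\times\PP^2],
\]
where $\tilde S$ is the strict transform. So $a-b$ is the volume of
$\tilde S$; see Remark \ref{excess}.

The product of our fourfold with $\PP^{n-4}$ shows that the answer is negative
for projective $\tilde X$ in each dimension $n\ge4$, with $\dim Z=n-3$ and
$p=n-2$. We do not settle the following finer question.

\begin{prob}
Let $n\ge5$, and suppose that the blow-up of a compact $n$-fold $X$ along a
curve is K\"ahler. Can $X$ fail to be $p$-K\"ahler for some $p\ge2$?
\end{prob}

\section{A fourfold with a surface homologous to zero}

We first describe the local model used in the whole paper. For $m\ge3$ let $Q$
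be the $m$-dimensional cone of $2\times(m-1)$ matrices $A$ of rank at most one.
It has three resolutions:
\begin{align*}
Q^-&=\{(A,l):\ l\in\PP^1\text{ contains the columns of }A\},\\
Q^+&=\{(A,l'):\ l'\in\PP^{m-2}\text{ contains the rows of }A\},\\
\tilde Q&=\{(A,l,l'):\ A\in l\otimes l'\}.
\end{align*}
They are the total spaces of $\cO_{\PP^1}(-1)^{\oplus(m-1)}$,
$\cO_{\PP^{m-2}}(-1)^{\oplus2}$ and $\cO(-1,-1)$. We call their zero sections
$C$, $P$ and $E$. The manifold $\tilde Q$ is the blow-up of $Q^-$ along $C$,
and also the blow-up of $Q^+$ along $P$. In this section $m=4$.

If $\mu:M'\to M$ is a holomorphic map of compact manifolds of equal dimension,
Poincar\'e duality defines $\mu^*$ on homology. If a class is carried by an
analytic set $K$, its pull-back is carried by $\mu^{-1}(K)$. If $\mu$ is
transverse to a submanifold $R$, then $\mu^*[R]=[\mu^{-1}(R)]$.

Let $W\subset(\PP^1)^7$ be the set of $(x_1,\dots,x_7)$ in which no four
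points coincide. For the symmetric linearization, $W$ is both the stable and
the semistable locus \cite[Ch.~3]{MFK}. Each configuration in $W$ has at least
three distinct points, so $PGL_2$ acts freely. Hence
\[
M=W/PGL_2
\]
is a smooth projective fourfold and $W\to M$ is a submersion. For distinct
indices put
\[
D_{ij}=\{x_i=x_j\}\subset M,\qquad P_{ijk}=\{x_i=x_j=x_k\}\subset M.
\]
These are smooth, and $D_{ij}$ meets $D_{jk}$ transversally along $P_{ijk}$,
because the same is true in $W$. Since four points never coincide,
\begin{equation}\label{disj}
P_I\cap P_J=\emptyset\quad\text{if the triples $I\ne J$ have a common element.}
\end{equation}

\begin{lemm}\label{chart}
A neighborhood of $P_{135}$ in $M$ is isomorphic to a neighborhood of $P$ in
$Q^+$. In it, $P_{135}$ is the zero section and $P_{246}$ is a fiber of
$Q^+\to\PP^2$.
\end{lemm}

\begin{proof}
Consider the open subset of $M$ where $\{x_1,x_3,x_5\}$ is disjoint from
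$\{x_2,x_4,x_6,x_7\}$. It contains $P_{135}$. Normalize $x_1=\infty$, $x_2=0$
and put
\[
u=(x_3^{-1},x_5^{-1})\in\CC^2,\qquad v=(x_4,x_6,x_7)\in\CC^3 .
\]
Disjointness means that no product $u_iv_j$ equals $1$, and stability then
means $v\ne0$. The remaining group $\CC^*$ acts by $(c^{-1}u,cv)$. So
$(u,v)\mapsto(u\otimes v,[v])$ identifies our open set with the part of $Q^+$
where no entry of $A$ equals $1$. Finally $P_{135}=\{u=0\}$ and
$P_{246}=\{v_1=v_2=0\}$.
\end{proof}

\begin{lemm}\label{trade}
In $H_4(M)$,
\[
[P_{135}]+[P_{146}]+[P_{236}]+[P_{245}]
=[P_{246}]+[P_{235}]+[P_{145}]+[P_{136}].
\]
\end{lemm}

\begin{proof}
The cross-ratios
\[
\frac{(x_1-x_3)(x_2-x_4)}{(x_1-x_4)(x_2-x_3)},\qquad
\frac{(x_3-x_5)(x_4-x_6)}{(x_3-x_6)(x_4-x_5)}
\]
are rational functions on $M$. They give linear equivalences
\[
D_{13}-D_{23}\sim D_{14}-D_{24},\qquad D_{35}-D_{36}\sim D_{45}-D_{46}.
\]
Multiplying the two, we obtain
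\[
[P_{135}]-[P_{136}]-[P_{235}]+[P_{236}]
=[P_{145}]-[P_{146}]-[P_{245}]+[P_{246}]. \qedhere
\]
\end{proof}

The group $G=\{1,(12)(34),(12)(56),(34)(56)\}$ acts on $M$ by permuting the
points. The translates of $K=P_{135}\cup P_{246}$ are
\[
P_{135}\cup P_{246},\quad P_{245}\cup P_{136},\quad
P_{236}\cup P_{145},\quad P_{146}\cup P_{235}.
\]
By \eqref{disj} these four sets are pairwise disjoint. So $K$ lies in the open
set $M^\circ$ where $G$ acts freely, and $M\to M/G$ embeds a neighborhood of
$K$.

Let $X^+\to M/G$ be a projective resolution that is an isomorphism over the
smooth locus. Let $P$ and $R$ be the copies of $P_{135}$ and $P_{246}$ in
$X^+$. Resolve the rational map $M\dashrightarrow X^+$ by morphisms
$\mu:\hat M\to M$ and $\mu':\hat M\to X^+$, where $\hat M$ is smooth and $\mu$
is an isomorphism over $M^\circ$. Applying $\mu'_*\mu^*$ to Lemma \ref{trade}
gives $4[P]=4[R]$. We have shown:

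\begin{prop}\label{two}
There is a smooth projective fourfold $X^+$ containing homologous planes $P$
and $R$, such that a neighborhood of $P$ is isomorphic to a neighborhood of the
zero section of $Q^+$, in which $R$ is a fiber.
\end{prop}

\begin{proof}[Proof of Theorem \ref{A}]
Replace this neighborhood by the corresponding open sets of $\tilde Q$ and of
$Q^-$. We get compact manifolds and blow-downs
\[
X\stackrel{\pi}{\longleftarrow}\tilde X\stackrel{\pi^+}{\longrightarrow}X^+ .
\]
The center of $\pi$ is a standard curve $C$. The manifold $\tilde X$ is the
blow-up of $X^+$ along $P$, so it is projective.

Since $R$ meets $P$ transversally in one point, $\pi^+$ is transverse to $R$,
and $\tilde S=(\pi^+)^{-1}(R)$ is the blow-up of $R$ at that point. Therefore
\begin{equation}\label{St}
[\tilde S]=(\pi^+)^*[R]=(\pi^+)^*[P].
\end{equation}
The last class comes from $H_4(E)$. Its image under $\pi_*$ then comes from
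$H_4(C)=0$. Near $C$ the surface $S=\pi(\tilde S)$ is a summand $\cO(-1)$ of
$Q^-=\cO(-1)^{\oplus3}$, and $\pi$ maps $\tilde S$ isomorphically onto $S$.
Thus $S$ is smooth and rational, it contains $C$, and
$[S]=\pi_*[\tilde S]=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ast}]
We have $X\setminus C=\tilde X\setminus E$. As $\tilde X$ is projective, $X$
satisfies the $\partial\dbar$-lemma \cite[Theorem 5.22]{DGMS}. The current of
integration over $S$ is $d$-exact, hence $\partial\dbar$-exact. So every
$\partial\dbar$-closed $(2,2)$-form has integral zero over $S$, and cannot be
transverse.
\end{proof}

\begin{rema}\label{excess}
The excess normal bundle of $\pi^+$ on $E=\PP^1\times\PP^2$ is
$\cO(0,-1)^{\oplus2}/\cO(-1,-1)=\cO(1,-1)$. By \eqref{St} and
\cite[Proposition 6.7]{Fu},
\[
[\tilde S]=[\{\pt\}\times\PP^2]-[\PP^1\times\PP^1].
\]
So every $2$-K\"ahler form on this $\tilde X$ has $a>b$, in agreement with
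Theorem \ref{C}.
\end{rema}

\section{Constructing $p$-K\"ahler forms on the blow-ups}

We use $d^c=\frac{i}{4\pi}(\dbar-\partial)$ and usually omit wedge signs. For
real $(p,p)$-forms, $\Phi\ge\Psi$ means that $\Phi-\Psi$ is strongly positive,
that is, at each point a sum of products of semipositive $(1,1)$-forms. We
write $\Phi>0$ if locally $\Phi\ge\omega^p$ for some hermitian form $\omega$.
Such a form is transverse. If $\Phi\ge\Psi$ and $\Psi$ is transverse, so is
$\Phi$. On a compact set, every smooth real $(p,p)$-form lies between
$-c\,\omega^p$ and $c\,\omega^p$ for some constant $c$; see
\cite[III.1]{De}.

On the local model, let $\alpha$ and $\beta$ be the pull-backs of the
Fubini--Study forms of $\PP^1$ and $\PP^{m-2}$, normalized to have degree one.
Put $r=\|A\|$ and $\sigma=dd^cr^2\ge0$. Then $\alpha+\sigma$, $\beta+\sigma$
and $\alpha+\beta+\sigma$ are K\"ahler forms on $Q^-$, $Q^+$ and $\tilde Q$
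respectively. We have $\alpha^2=0$. Writing $A=u\otimes v$, we see that
\begin{equation}\label{logr}
dd^c\log r^2=\alpha+\beta\qquad\text{where } r>0.
\end{equation}

We next recall Hironaka's construction \cite{Hi}, in dimension $m\ge3$. Let
$\Sigma\subset\PP^m$ be a linear subspace of codimension two. Take a plane
meeting $\Sigma$ in a line, and in it a smooth conic $\Gamma$ meeting that line
in two distinct points. Let $Y_0$ be the blow-up of $\PP^m$ along the reduced
union $\Sigma\cup\Gamma$. It is a projective variety.

Near either point of $\Sigma\cap\Gamma$ there are coordinates
$(u,v,y_1,\dots,y_{m-2})$ with $\Sigma=\{u=v=0\}$ and $\Gamma=\{v=y=0\}$. The
union has ideal $(v,uy_1,\dots,uy_{m-2})$. The chart of $Y_0$ in which $uy_k$
generates this ideal is smooth, with coordinates $u$, $y_k$, $v/(uy_k)$ and
$y_j/y_k$ for $j\ne k$. The remaining chart has $t_j=uy_j/v$, and is an open
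subset of $Q$ through
\[
A=\begin{pmatrix}u&t_1&\cdots&t_{m-2}\\ v&y_1&\cdots&y_{m-2}\end{pmatrix}.
\]
So $Y_0$ has exactly two singular points. We resolve the first by $Q^-$ and the
second by $Q^+$. The result is a Moishezon manifold $Y$, and $Y\to Y_0$ is an
isomorphism outside a curve $C$ and a space $P\cong\PP^{m-2}$.

\begin{lemm}\label{hir}
\begin{enumerate}
\item For a line $L\subset P$, we have $[C]+[L]=0$ in $H_2(Y)$.
\item There is a closed real $(1,1)$-form $\lambda$ on $Y$ that equals
$-\alpha$ near $C$ and $\beta+\sigma$ near $P$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $\phi$ be the class of the fibers of $Y\to\PP^m$ over
$\Sigma\setminus\Gamma$. Let $\psi$ be the class of the lines in the fibers
over $\Gamma\setminus\Sigma$. Fix $0\ne e\in\CC^{m-2}$. For small
$\epsilon\ne0$, these classes are represented by the closures of the curves
\[
\zeta\mapsto\begin{pmatrix}0&\zeta e\\0&\epsilon e\end{pmatrix}
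\qquad\text{and}\qquad
\zeta\mapsto\begin{pmatrix}\epsilon&\zeta e\\0&0\end{pmatrix},
\qquad\zeta\in\CC.
\]
As $\epsilon\to0$, both tend to the same curve in $Y_0$. In the first family
the row space is constant, while the column space $[\zeta:\epsilon]$ covers
$\PP^1$ once. So its limit acquires the extra component $C$ in $Q^-$, and none
in $Q^+$. In the second family the column space is constant and the row space
covers a line. So its limit acquires a line of $P$ in $Q^+$, and nothing in
$Q^-$. The two singular points therefore give $\phi=\psi+[C]$ and
$\psi=\phi+[L]$.

(2) Let $D\subset Y$ be the prime divisor over $\Gamma$. In $Q^-$ it is the
fiber over $[1:0]\in\PP^1$. In $Q^+$ it is the zero divisor of the second row,
which is a section of $\cO_{\PP^{m-2}}(-1)$. Thus $\cO(-D)$ is the pull-back of
$\cO_{\PP^1}(-1)$ near $C$, and of $\cO_{\PP^{m-2}}(1)$ near $P$. We take for
$\lambda$ the curvature form of a suitable metric on $\cO(-D)$.
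\end{proof}

Now let $1\le p\le n-2$. We set
\[
m=n-p+1,\qquad B=\PP^{p-1},\qquad X=Y\times B,\qquad Z=C\times\{o\},
\]
where $o\in B$. Let $\pi:\tilde X\to X$ be the blow-up along $Z$, and let
$\omega_B$ be the Fubini--Study form of $B$. Choose a neighborhood $U_0$ of $C$
that lies in $Q^-$ and on which $\lambda=-\alpha$. Put $U=U_0\times B$. As
$\alpha^2=\omega_B^p=0$,
\begin{equation}\label{neg}
(\lambda+\omega_B)^p=-p\,\alpha\,\omega_B^{p-1}\qquad\text{on }U.
\end{equation}

\begin{lemm}\label{local}
There is a smooth closed $(p,p)$-form $\Psi>0$ on $\pi^{-1}(U)$ such that on
$U\setminus Z$
\[
\Psi=(\lambda+\omega_B)^p+dd^c\gamma
\]
for a real $(p-1,p-1)$-form $\gamma$ that is smooth on $U\setminus Z$.
\end{lemm}

\begin{proof}
For $p=1$ take
$\Psi=\alpha+2\beta+\sigma=-\alpha+dd^c(2\log r^2+r^2)$.

Let $p\ge2$. In affine coordinates $z$ centered at $o$, put
$s^2=|z|^2/(1+|z|^2)$. This is a smooth function on $B$ vanishing only at $o$.
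Away from $o$, the form $\omega_B+dd^c\log s^2$ is the pull-back of the
Fubini--Study form of $\PP^{p-2}$. So it is semipositive and its $(p-1)$-st
power vanishes.

Let $\mathrm M(x,y)$ be a regularized maximum \cite[I.5.18]{De}. It is smooth,
convex and nondecreasing in each variable, it satisfies
$\mathrm M(x+c,y+c)=\mathrm M(x,y)+c$, and it equals $\max(x,y)$ when
$|x-y|\ge1$. On $U\setminus Z$ define
\begin{align*}
\eta_1&=\omega_B+dd^c\,\mathrm M(\log r^2,\log s^2),\\
\eta_2&=-\alpha+dd^c\,\mathrm M(\log r^2+3,\log s^2),\\
\eta_3&=(\alpha+\sigma+\omega_B)+\bigl(\omega_B+dd^c\log(r^2+s^2)\bigr).
\end{align*}
If $w$ is a local equation of the exceptional divisor of $\pi$, then
$r^2/|w|^2$ and $s^2/|w|^2$ are smooth and have no common zero. Hence the
$\eta_j$ extend to smooth closed forms on $\pi^{-1}(U)$.

Both $\log r^2$ and $\log s^2$ are $\omega_B$-plurisubharmonic. So $\eta_1$ and
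the second summand of $\eta_3$ are semipositive. That summand is positive on
the fibers of $\pi$. The first summand is the pull-back of a K\"ahler form on
$U$, so it degenerates only along these fibers. Thus $\eta_3$ is K\"ahler.

Where $\log r^2-\log s^2>-2$, formula \eqref{logr} gives $\eta_2=\beta\ge0$.
Where $\log r^2-\log s^2<-1$, we have $\eta_1^{p-1}=0$. These two sets cover
$U\setminus Z$, so $\eta_2\eta_1^{p-1}\ge0$ everywhere. Therefore
\[
\Psi=2p\,\eta_2\eta_1^{p-1}+2^{1-p}\eta_3^p>0 .
\]
On $U\setminus Z$, up to a $dd^c$-exact form, $\Psi$ equals
\[
-2p\,\alpha\,\omega_B^{p-1}+2^{1-p}(\alpha+2\omega_B)^p
=-p\,\alpha\,\omega_B^{p-1}.
\]
The Lemma follows from \eqref{neg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{hir}(1), the effective $p$-cycle $(C+L)\times B$ is homologous
to zero. So $X$ is not $p$-K\"ahler.

Let $\chi$ be a smooth function with compact support in $U_0$, equal to $1$
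near $C$. By Lemma \ref{local},
\[
\Phi=(\lambda+\omega_B)^p+dd^c(\chi\gamma)
\]
extends from $X\setminus Z$ to a smooth closed form on $\tilde X$. It equals
$\Psi$ near $\pi^{-1}(C\times B)$ and $(\beta+\sigma+\omega_B)^p$ near
$P\times B$. So $\Phi>0$ on an open neighborhood $V$ of these two sets.

Let $\theta$ be the pull-back to $Y$ of the Fubini--Study form of a projective
embedding of $Y_0$. The closed form $\Theta=\pi^*(\theta+\omega_B)^p$ satisfies
$\Theta\ge0$ on $\tilde X$, and $\Theta>0$ on the compact set
$\tilde X\setminus V$. Hence $\Phi+N\Theta>0$ on $\tilde X$ for large $N$.
\end{proof}

\section{The descent of $p$-K\"ahler forms}

We begin with finite centers. Here an ordinary convolution is enough, and we
include the argument for completeness.

\begin{prop}\label{points}
Let $\pi:\tilde X\to X$ be a modification of compact manifolds with finite
center. If $\tilde X$ is $p$-K\"ahler, then so is $X$.
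\end{prop}

\begin{proof}
Let $\tilde\Omega$ be a $p$-K\"ahler form. The closed current
$T=\pi_*\tilde\Omega$ is smooth and transverse outside the center. Work in a
small coordinate ball around a point of the center, with euclidean form
$\omega_0$. For small $c>0$, the form $\tilde\Omega-c\,\pi^*\omega_0^p$ is
transverse over this ball, so $T-c\,\omega_0^p$ is a weakly positive current.
Hence the convolution $T_\epsilon=\varrho_\epsilon*T$ with a radial mollifier
is closed and transverse.

By the mean value property, $\varrho_\epsilon=\delta_0+\Delta k_\epsilon$,
where $k_\epsilon$ is supported in the ball of radius $\epsilon$ and
$\|k_\epsilon\|_{L^1}=O(\epsilon^2)$. Since $T$ is closed, the K\"ahler
identities give $\Delta T=c'\,dd^c\Lambda T$ for a real constant $c'$. Thus
$T_\epsilon-T=dd^c\gamma_\epsilon$ with
$\gamma_\epsilon=c'k_\epsilon*\Lambda T$, and $\gamma_\epsilon\to0$ smoothly on
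compact sets away from the origin. Fix a cut-off function $\chi$ equal to $1$
near the origin. For small $\epsilon$, the form $T+dd^c(\chi\gamma_\epsilon)$
is smooth and transverse on the ball. We do this at each point of the center.
\end{proof}

Corollary \ref{class} now follows. Descent holds for $d=0$ by Proposition
\ref{points}, and for $p=n-1$ by \cite{AB1,AB2}. In all other cases it fails by
Theorem \ref{B}.

We turn to Theorem \ref{C}, and take $m=n$ in the local model. The normal
bundle $N=\cO(-1,-1)$ of $E$ is negative, and
\[
H^1(E,N^{-k})=H^1(E,T_E\otimes N^{-k})=0\qquad\text{for }k\ge1.
\]
Under these conditions Grauert's theorem \cite[\S4]{Gr} identifies a
neighborhood of $E$ in $\tilde X$ with one in $\tilde Q$. After a dilation we
may take it to be $\tilde U=\{r<1\}$. Then $X$ and $X^+$ contain the
corresponding open sets of $Q^-$ and $Q^+$.

We need two lemmas, which are proved in Section 5. The first lets us prescribe
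the form near $E$.

\begin{lemm}\label{graft}
Let $\Omega_0$ be a closed transverse $(p,p)$-form on $\tilde U$ with the same
periods $a$, $b$ as $\tilde\Omega$. Then $\tilde X$ has a $p$-K\"ahler form
that equals $\Omega_0$ near $E$.
\end{lemm}

For $\delta>0$ put $\tau_\delta=dd^c\log(r^2+\delta)$. This form is smooth and
semipositive on both $Q^-$ and $Q^+$. We also put $\tau_0=\alpha+\beta$. For
$\delta\ge0$ define
\begin{align*}
\Omega^-_\delta&=a\,\tau_\delta(\tau_{\delta^3}-\alpha)^{p-1}
+(b-a)\,\alpha\,\tau_{\delta^3}^{p-1}
+\sigma(\tau_{\delta^3}+\alpha+\sigma)^{p-1},\\
\Omega^+_\delta&=(a-b)\beta^p+b\,\tau_\delta\beta^{p-1}
+\sigma(\tau_\delta+\beta+\sigma)^{p-1}.
\end{align*}
For $\delta>0$, the form $\Omega^\pm_\delta$ is smooth and closed on $Q^\pm$.

\begin{lemm}\label{model}
The forms $\Omega_0^\pm$ have periods $a$, $b$ and satisfy $\Omega_0^\pm>0$ on
$\tilde Q$. For small $\delta>0$, we have $\Omega^-_\delta>0$ on $Q^-$ if
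$a<b$, and $\Omega^+_\delta>0$ on $Q^+$ if $a>b$.
\end{lemm}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose $a<b$. By the two lemmas, $\tilde X$ has a $p$-K\"ahler form $\Omega$
equal to $\Omega^-_0$ on some set $\{r<r_0\}$. By \eqref{logr},
$\tau_\delta-\tau_0=dd^c\log(1+\delta/r^2)$ where $r>0$. Every factor in
$\Omega^-_\delta$ is closed. Therefore
\[
\Omega^-_\delta-\Omega^-_0=dd^c\gamma_\delta\qquad\text{on }\{r>0\},
\]
with $\gamma_\delta\to0$ smoothly on compact subsets as $\delta\to0$.

Fix a cut-off function $\chi$ supported in $\{r<r_0\}$ and equal to $1$ on
$\{r\le r_0/2\}$. On $X\setminus C$ consider the closed form
$\Omega+dd^c(\chi\gamma_\delta)$. For $r<r_0/2$ it equals $\Omega^-_\delta$, so
it extends smoothly over $C$ and is transverse there. On the remaining compact
set it tends uniformly to $\Omega$. For small $\delta$ it is a $p$-K\"ahler
form on $X$. If $a>b$, the same argument with $\Omega_\delta^+$ applies to
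$X^+$.

Suppose finally that $a=b$. With $\chi$ as above, the form
$dd^c(\chi\log r^2)\,\alpha\beta^{p-2}$ extends to a smooth closed form on
$\tilde X$, equal to $\alpha\beta^{p-1}$ near $E$. Adding a small multiple of
it to $\tilde\Omega$ keeps $a$ fixed and moves $b$ in either direction. So both
$X$ and $X^+$ are $p$-K\"ahler.
\end{proof}

\section{Proofs of Lemmas \ref{graft} and \ref{model}}

In this section $\omega=\alpha+\beta+\sigma$, a K\"ahler form on $\tilde Q$.

\begin{proof}[Proof of Lemma \ref{graft}]
The cycles defining $a$ and $b$ generate $H_{2p}(\tilde U)=H_{2p}(E)$. So
$\Omega_0-\tilde\Omega$ is exact. By Lemma \ref{ddc} in the appendix,
\[
\Omega_0-\tilde\Omega=dd^c\gamma
\]
for a smooth real $(p-1,p-1)$-form $\gamma$ on $\tilde U$.

Put $t=\log r^2$ and $\nu=dt\wedge d^ct\ge0$. Outside $E$ we have
$0\le dd^ct\le\omega$. All changes will take place in the compact set
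$\{r^2\le e^{-1}\}$. Choose $\kappa>0$ so that $\tilde\Omega-2\kappa\omega^p$
and $\Omega_0-2\kappa\omega^p$ are transverse on it.

Let $\chi:\RR\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,-3]$ and $\chi=0$
on $[-2,\infty)$. For $0<\epsilon<1/3$ put $\chi_\epsilon=\chi(\epsilon t)$.
Then
\[
\tilde\Omega+dd^c(\chi_\epsilon\gamma)
=(1-\chi_\epsilon)\tilde\Omega+\chi_\epsilon\Omega_0+R_\epsilon,
\]
where
\[
R_\epsilon=(\epsilon^2\chi''\nu+\epsilon\chi'\,dd^ct)\wedge\gamma
+\epsilon\chi'\,\frac{i}{2\pi}
(\partial t\wedge\dbar\gamma-\dbar t\wedge\partial\gamma).
\]
Here $\chi'$ and $\chi''$ are evaluated at $\epsilon t$, so $R_\epsilon$ is
supported in $\{-3\le\epsilon t\le-2\}$. We claim that
\begin{equation}\label{err}
R_\epsilon\ge-(\kappa+c_1\epsilon)\,\omega^p-c_1\epsilon^2\,\nu\,\omega^{p-1},
\end{equation}
with $c_1$ independent of $\epsilon$.

The first summand of $R_\epsilon$ is controlled because $\gamma$ is bounded.
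For the second, cover our compact set by finitely many charts. In each of them
write $\dbar\gamma=\sum_k\bar\vartheta_k\wedge\Xi_k$, with bounded
$(1,0)$-forms $\vartheta_k$ and bounded $(p-1,p-1)$-forms $\Xi_k\ge0$. This is
possible since the strongly positive forms span. The second summand becomes
\[
\epsilon\chi'\,\frac{i}{2\pi}\sum_k
(\partial t\wedge\bar\vartheta_k+\vartheta_k\wedge\dbar t)\wedge\Xi_k .
\]
For real $x$ and any $h>0$,
\[
x\,i(\partial t\wedge\bar\vartheta_k+\vartheta_k\wedge\dbar t)
\ge-h\,i\vartheta_k\wedge\bar\vartheta_k-x^2h^{-1}\,i\partial t\wedge\dbar t .
\]
We take $x=\epsilon\chi'$, and take $h$ small in terms of $\kappa$ and
$\gamma$. This gives \eqref{err}.

Next choose a smooth convex nondecreasing function $g$ on $\RR$ such that $g$
is constant on $(-\infty,-4]$, $g''\ge c_1$ on $[-3,-2]$, and $g(x)=c_2x$ for
$x\ge-1$ with some constant $c_2$. Put $\varphi=\chi(t)\,g(\epsilon t)$. This
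function is constant near $E$ and has compact support in $\tilde U$. For
$t\le-3$,
\[
dd^c\varphi=\epsilon^2g''\nu+\epsilon g'\,dd^ct\ge0,
\]
and $dd^c\varphi\ge c_1\epsilon^2\nu$ on the support of $R_\epsilon$. For
$t\ge-3$ we have $\varphi=\epsilon c_2t\chi(t)$, so $dd^c\varphi=O(\epsilon)$.

It follows that the closed form
\[
\Omega=\tilde\Omega+dd^c(\chi_\epsilon\gamma+\varphi\,\omega^{p-1})
\]
satisfies, on our compact set,
\[
\Omega\ge(1-\chi_\epsilon)\tilde\Omega+\chi_\epsilon\Omega_0
-(\kappa+c_3\epsilon)\,\omega^p
\]
with $c_3$ independent of $\epsilon$. Elsewhere $\Omega=\tilde\Omega$. So
$\Omega$ is transverse once $c_3\epsilon<\kappa$. It equals $\Omega_0$ where
$\epsilon t<-4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{model}]
For semipositive $(1,1)$-forms $\xi$ and $\sigma$, expanding gives
\begin{equation}\label{tel}
(\xi+\sigma)^p\le\xi^p+p\,\sigma(\xi+\sigma)^{p-1}.
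\end{equation}
Since $\alpha^2=0$, the first two terms of either $\Omega_0^\pm$ add up to
$a\beta^p+b\,\alpha\beta^{p-1}$. The third term is exact, so the periods are
$a$ and $b$. These numbers are positive, and
\[
\Omega_0^\pm\ge\min(a,b/p)\,(\alpha+\beta)^p+\sigma\,\omega^{p-1}>0
\]
by \eqref{tel}. If $a>b$ and $\delta>0$, then likewise
\[
\Omega^+_\delta\ge(a-b)\beta^p+\sigma(\beta+\sigma)^{p-1}>0
\qquad\text{on }Q^+.
\]

Now let $a<b$, and work on $\{r>0\}$. For every $\delta\ge0$,
\[
\tau_\delta=\frac{\sigma}{r^2+\delta}
-\frac{dr^2\wedge d^cr^2}{(r^2+\delta)^2}.
\]
Let $\delta>0$ and put $y=\delta^3/(r^2+\delta^3)\in(0,1)$. The formula gives
\[
0\le\tau_\delta\le\delta^{-1}\sigma,\qquad
\tau_{\delta^3}=(1-y)^2\tau_0+y^2\delta^{-3}\sigma .
\]
With $H=(1-y)^2\beta+y^2\delta^{-3}\sigma\ge0$, we therefore have
\[
\tau_{\delta^3}=H+(1-y)^2\alpha,\qquad
\tau_{\delta^3}-\alpha=H-(2y-y^2)\alpha .
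\]
Set $\Xi=\alpha\,\sigma H^{p-2}\ge0$. The three terms of $\Omega^-_\delta$ are
bounded as follows:
\begin{align*}
\tau_\delta(\tau_{\delta^3}-\alpha)^{p-1}
&=\tau_\delta H^{p-1}-(p-1)(2y-y^2)\,\alpha\,\tau_\delta H^{p-2}
\ge-2(p-1)\,y\,\delta^{-1}\,\Xi,\\
\alpha\,\tau_{\delta^3}^{p-1}&=\alpha H^{p-1}\ge y^2\delta^{-3}\,\Xi,\\
\sigma(\tau_{\delta^3}+\alpha+\sigma)^{p-1}
&\ge\tfrac12\Xi+\tfrac12\sigma(\alpha+\sigma)^{p-1}
\ge\tfrac12\Xi+\tfrac14(\alpha+\sigma)^p .
\end{align*}
In the last line we used $p\ge2$ and $\alpha^2=0$. Adding up,
\[
\Omega^-_\delta\ge
\Bigl((b-a)\frac{y^2}{\delta^3}-2a(p-1)\frac{y}{\delta}+\frac12\Bigr)\Xi
+\frac14(\alpha+\sigma)^p .
\]
The quadratic in $y$ is nonnegative when $2a^2(p-1)^2\delta\le b-a$. For such
$\delta$ we get $\Omega^-_\delta\ge\frac14(\alpha+\sigma)^p$ on $\{r>0\}$, and
by continuity on all of $Q^-$.
\end{proof}

\appendix
\section{The $dd^c$-lemma near the exceptional divisor}

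\begin{lemm}\label{ddc}
Every $d$-exact real $(p,p)$-form on $\tilde U=\{r<1\}\subset\tilde Q$, with
$p\ge1$, is $dd^c$ of a smooth real $(p-1,p-1)$-form.
\end{lemm}

\begin{proof}
We first show that $H^q(\tilde U,\Omega^j)=0$ for $q>j$. The manifold
$\tilde U$ maps properly onto a Stein open subset of $Q$, and the map is an
isomorphism outside $E$. For $q\ge1$ the group is thus the stalk of a higher
direct image at the vertex. Let $\cI$ be the ideal of $E$. By Grauert's theorem
on formal functions, it suffices to check that $H^q$ vanishes for the sheaves
\[
\cI^k\Omega^j/\cI^{k+1}\Omega^j
=\Omega^j_E(k,k)\oplus\Omega^{j-1}_E(k+1,k+1),\qquad k\ge0 .
\]
By the Bott and K\"unneth formulas, $\Omega^j_E(k,k)$ has no higher cohomology
for $k\ge1$, and $\Omega^j_E$ has cohomology only in degree $j$. This proves
the vanishing.

Now let $d\xi$ be of type $(p,p)$, with $\xi$ real of degree $2p-1$. Let
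$\xi^{j,q}$ be the nonzero component of $\xi$ with the least $j$. As $\xi$ is
real, $j\le p-1$ and $q>j$. This component is $\dbar$-closed, so it equals
$\dbar\zeta$ for some $\zeta$. If $j<p-1$, we subtract $d(\zeta+\bar\zeta)$
from $\xi$, which increases the least $j$. After finitely many steps
$\xi=\dbar\zeta+\partial\bar\zeta$ with $\zeta$ of type $(p-1,p-1)$. Then
$d\xi=\partial\dbar(\zeta-\bar\zeta)$.
\end{proof}

\end{document}
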